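\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\ii}{\mathrm i}
\newcommand{\um}{\underline m}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Reg}{Reg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
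\allowdisplaybreaks

\title{On the Minimax Regret of Nonlinear Shrinkage for\\ Large-Dimensional Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ Gaussian observations in dimension $p$, the best orthogonally
equivariant estimator of the covariance matrix is a ratio of integrals over
the orthogonal group, and it depends on the unknown population spectrum. We
determine how closely its risk can be matched from the data. Let
$p/n\to y\ne1$, let the loss be $p^{-1}\|\hS-\Sigma\|_F^2$, and let the
population eigenvalues be arbitrary points of a fixed interval
$[h_1,h_2]\subset(0,\infty)$. For each $\varepsilon>0$, an explicit
nonlinear shrinkage estimator has regret $O(n^{-3/2+\varepsilon})$,
uniformly over this class. If $h_2/h_1>1+\sqrt y$, every estimator has
worst-case regret at least $cn^{-3/2}(\log n)^{-2}$, so the minimax regret
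is $n^{-3/2+o(1)}$. If $h_2/h_1<1+\sqrt y$, it is of smaller order. The main
step identifies each eigenvalue of the best equivariant estimator with the
Ledoit--P\'ech\'e formula, with error $n^{-1+\varepsilon}$ in the bulk. No
regularity of the spectral density is assumed. As applications, estimating
the optimal shrinkage function does not affect the loss on its fluctuation
scale $p^{-1}$, and one estimator is Bayes up to $O(n^{-3/2+\varepsilon})$
for all orthogonally invariant priors on the class.
\end{abstract}

\textbf{Keywords:} Sample covariance matrix, eigenvector overlaps, nonlinear
shrinkage, equivariant estimation, minimax regret, Dyson Brownian motion

\textbf{Mathematics Subject Classification (2020):} 62H12, 62C20, 60B20

\section{Introduction}

A sample covariance matrix $S=\sum_i\lambda_iu_iu_i^\top$ is a poor estimate
of the population covariance $\Sigma$ when the dimension $p$ is comparable
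to the sample size $n$. The standard remedy, which goes back to
\citet{Stein86}, keeps the eigenvectors $u_i$ and replaces the eigenvalues.
Under Frobenius loss the ideal replacement for $\lambda_i$ is the overlap
$u_i^\top\Sigma u_i$. \citet{LP11} showed that on average the overlaps follow
a deterministic function $\delta(\lambda_i)$, and \citet{LW12,LW20}
estimated $\delta$ consistently. The resulting nonlinear shrinkage
estimators have the smallest limiting loss among estimators that keep the
sample eigenvectors.

Beyond the limit one needs a finite-sample benchmark. The overlaps depend on
the population eigenvectors, so an orthogonally equivariant rule cannot in
general reproduce them, even if it is told all population eigenvalues. The
best such rule is
\[
 \Sigma^*=\sum_{i=1}^pd_iu_iu_i^\top,\qquad
 d_i=\E(u_i^\top\Sigma u_i\mid\lambda_1,\ldots,\lambda_p).
\]
It is the posterior mean when the population eigenvalues are known and the
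population eigenvectors are Haar distributed. Each $d_i$ is a ratio of
Harish-Chandra--Itzykson--Zuber type integrals involving both spectra. The
\emph{regret} of an estimator is its risk minus the risk of $\Sigma^*$,
under the loss $p^{-1}\|\hS-\Sigma\|_F^2$. The minimax regret is thus the
price of not knowing the population spectrum.

\citet{YXWB26} recently used $\Sigma^*$ as a benchmark and approximated it
by Gibbs sampling. Its leading-order relation to $\delta$ is discussed by
\citet{BBP17}. Individual overlaps were studied under spectral regularity
conditions by \citet{DLY24} and \citet{LinPan24}. The latter paper bounds
$u_i^\top\Sigma u_i-\delta(\lambda_i)$ on the scale $n^{-1/2}$ in the bulk
and derives convergence rates for shrinkage estimators; see also
\citet{Nyk26} and, for edges and cusps of mean-field matrices,
\citet{EHR26}. Errors of size $n^{-1/2}$ in the overlaps correspond to
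$n^{-1}$ in the loss. On that scale, \citet{LLW26} proved a central limit
theorem for the loss of any fixed analytic shrinkage function. They noted
that a function estimated from the data may contribute further terms of the
same order. These results do not decide whether a feasible estimator is
optimal at order $n^{-1}$. In compound decision theory, the corresponding
comparison is between separable and permutation invariant oracles
\citep{GR09,LH25}.

We show that the minimax regret is $n^{-3/2+o(1)}$. The upper bound is
attained by an explicit estimator and holds for all population spectra in a
fixed interval $[h_1,h_2]$, with any number of spikes, gaps or cusps. The
lower bound applies to all estimators as soon as $h_2/h_1$ exceeds
$1+\sqrt y$, where $y=\lim p/n$. This is the threshold at which a spike
separates from the bulk \citep{BS06}, and below it the regret is smaller.
We also prove that $d_i-\delta(\lambda_i)$ is $O(n^{-1+\varepsilon})$ in the
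bulk. Thus the sample eigenvalues predict none of the $n^{-1/2}$ fluctuation
of a bulk overlap.

The main obstacle is that $d_i$ is conditioned on all sample eigenvalues,
whereas resolvent estimates control averages. We condition further, on the
eigenvalue path of a matrix diffusion. The conditional overlaps then solve
the eigenvector moment flow of \citet{BY17}. We follow their Stieltjes
transform along characteristics, as \citet{Bou22} did for a coupling of
Dyson Brownian motions. The flow preserves order, a property related to the
gap comparison of \citet{MV23}, and this turns averages into pointwise
bounds. Two deterministic inequalities for the Marchenko--Pastur (MP)
equation take the place of regularity assumptions. One is a global Lipschitz
bound. The other limits the number of nearly singular points and produces
the exponent $3/2$. For the lower bound, integration by parts on the
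orthogonal group shows that $\Sigma^*$ determines nearly $\sqrt n$
population spikes more accurately than the data can.

We give two applications. The first concerns the question raised by
\citet{LLW26}: the realized losses of our estimator, of $\Sigma^*$ and of
the fixed rule $\delta(S)$ agree up to $o(p^{-1})$. The second concerns
Bayes and minimax optimality, and the Kullback--Leibler loss.

Section~\ref{sec:main} contains the main theorems and
Section~\ref{sec:appl} the applications. The proofs are in
Section~\ref{sec:proofs}, and the appendix establishes three supporting
lemmas.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Let $X$ be a $p\times n$ data matrix and
$S=n^{-1}XX^\top=\sum_i\lambda_iu_iu_i^\top$, with
$\lambda_1\le\cdots\le\lambda_p$. The following conditions are in force in
the whole paper.
\begin{itemize}
\item[($H_1$)] The columns of $X$ are independent $N(0,\Sigma)$ vectors.
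\item[($H_2$)] $\Sigma$ belongs to the class $\cP$ of symmetric matrices
whose eigenvalues $t_1,\ldots,t_p$ lie in a fixed interval
$[h_1,h_2]\subset(0,\infty)$.
\item[($H_3$)] $y_n=p/n\to y\in(0,\infty)\setminus\{1\}$.
\end{itemize}
The population spectral distribution need not converge. All statements are
for large $n$, and all constants are uniform over $\cP$. We write
$a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. An
event has \emph{overwhelming probability} if its complement has probability
$O(n^{-D})$ for every $D$. We write $\xi\prec\Phi$ or $\xi=O_\prec(\Phi)$
if, for every $\varepsilon>0$, $|\xi|\le n^\varepsilon\Phi$ with
overwhelming probability.

Put $L(\hS,\Sigma)=p^{-1}\|\hS-\Sigma\|_F^2$. An estimator is equivariant if
$\hS(OX)=O\hS(X)O^\top$ for every orthogonal $O$. For any estimator,
equivariant or not, define
\[
 \Reg(\hS,\Sigma)=\E_\Sigma L(\hS,\Sigma)
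 -\inf_{\widetilde\Sigma\text{ equivariant}}\E_\Sigma L(\widetilde\Sigma,\Sigma).
\]
The infimum is taken separately for each $\Sigma$. Let
$o_i=u_i^\top\Sigma u_i$ if $\lambda_i>0$. If $p>n$ and $\lambda_i=0$, let
$o_i$ be the average of $u_j^\top\Sigma u_j$ over an orthonormal basis of
$\ker S$. With $dU$ the Haar measure on orthogonal matrices
$U=(u_1,\ldots,u_p)$,
\begin{equation}\label{eq:d}
 d_i:=\E(o_i\mid\lambda)=
 \frac{\int u_i^\top\Sigma u_i\,
   \exp(-\frac n2\sum_j\lambda_ju_j^\top\Sigma^{-1}u_j)\,dU}
 {\int\exp(-\frac n2\sum_j\lambda_ju_j^\top\Sigma^{-1}u_j)\,dU}.
\end{equation}

\begin{lemma}\label{lem:bayes}
The infimum is attained by $\Sigma^*=\sum_id_iu_iu_i^\top$. For equivariant
$\hS$, $\Reg(\hS,\Sigma)=p^{-1}\E_\Sigma\|\hS-\Sigma^*\|_F^2$.
\end{lemma}

This is classical; see \citet[Propositions 15 and 16]{YXWB26}. Indeed, the
risk of an equivariant rule is constant on the orbit $\{O\Sigma O^\top\}$.
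It therefore equals the Bayes risk under the Haar prior on that orbit, whose
posterior mean is $\Sigma^*$.

We use the finite-dimensional MP equation in the variable $w=-1/\um$, where
$\um$ is the companion Stieltjes transform. For $z\in\Cp$, $w(z)$ is the
unique solution in $\Cp$ of
\begin{equation}\label{eq:MP}
 z=\psi(w):=w+n^{-1}\tr\Sigma+\int\frac{\nu(dt)}{w-t},
\end{equation}
where $\nu$ puts mass $t_j^2/n$ at $t_j$. It extends continuously to
$(0,\infty)$ \citep{SC95}. Let $\varrho$ be $y_n$ times the corresponding MP
law, and put
\[
 J=[h_1(1-\sqrt y)^2/4,\;2h_2(1+\sqrt y)^2].
\]
The set $J\cup\{0\}$ contains the support of $\varrho$ and, with
overwhelming probability, the spectrum of $S$. This follows from the bounds
on extreme singular values of Gaussian matrices, and it remains true for
population eigenvalues in $[h_1/2,h_2]$. The Ledoit--P\'ech\'e function is
\[
 \delta(x)=\frac{|w(x)|^2}x=\frac1{x|\um(x)|^2},\qquad x\in J.
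\]
If $p>n$, define $\delta(0)$ by $\int\delta\,d\varrho=n^{-1}\tr\Sigma$.
Elsewhere on the real line put $\delta=0$. By \citet{LP11}, $\delta\ge0$ and
\begin{equation}\label{eq:LP}
 m(z):=-\frac1w+\frac{1-y_n}z=\int\frac{\varrho(dx)}{x-z},\qquad
 \theta(z):=\frac wz-1=\int\frac{\delta(x)\varrho(dx)}{x-z}.
\end{equation}

\subsection{The best equivariant estimator and the minimax regret}

For $x\in J$, let $\eta>0$ be the unique solution of
$n\eta\Im w(x+\ii\eta)=1$, and put
\[
 \Delta(x)=\eta\,|w'(x+\ii\eta)|.
\]
Here $\eta$ plays the role of the eigenvalue spacing at $x$, and $\Delta(x)$
is the variation of $w$ over one spacing. Wherever the density of $\varrho$
is bounded below, $\Delta(x)\asymp n^{-1}$ by \eqref{eq:basic2}.

\begin{thm}[Best equivariant estimator]\label{thm:oracle}
Assume $(H_1)$--$(H_3)$. Then:
\begin{itemize}
\item[(a)] $d_1\le\cdots\le d_p$;
\item[(b)] $d_i-\delta(\lambda_i)\prec\Delta(\lambda_i)$ for every nonzero
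$\lambda_i$;
\item[(c)] $\sum_{\lambda_i>0}\Delta(\lambda_i)^2\prec n^{-1/2}$ and
$\|\Sigma^*-\delta(S)\|_F^2\prec n^{-1/2}$.
\end{itemize}
\end{thm}

We next estimate $\delta$. Fix an integer $r\ge9$, and let
$\um_n(z)=n^{-1}\tr(n^{-1}X^\top X-z)^{-1}$. For $x>0$, extrapolate $\um_n$
to the real axis by
\[
 \widehat m_\eta(x)=\sum_{j=1}^r(-1)^{j-1}\binom rj\um_n(x+\ii j\eta),
 \qquad\eta\in\mathcal H_x=\{2^{-l}x:0\le l\le2\log_2n\}.
\]
Let $\widehat\eta$ be the largest $\eta\in\mathcal H_x$ such that
\begin{equation}\label{eq:lepski}
 |\widehat m_\eta(x)-\widehat m_{\eta'}(x)|\le\frac{2n^{1/r}}{n\eta'}
 \quad\text{for all }\eta'\in\mathcal H_x\text{ with }\eta'\le\eta,
\end{equation}
and write $\widehat m(x)=\widehat m_{\widehat\eta}(x)$. Put
\[
 \widehat d_i=\frac1{\lambda_i|\widehat m(\lambda_i)|^2}\quad(\lambda_i>0),
 \qquad
 \widehat d_i=\frac{\tr S-\sum_{\lambda_j>0}\widehat d_j}{p-n}
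 \quad(\lambda_i=0).
\]
Clip these numbers to $[n^{-2}\tr S,\tr S]$, and set
$\hS_r=\sum_i\widehat d_iu_iu_i^\top$. This is a version of the kernel
estimator of \citet{LW20}, with a kernel of order $r$ and a local bandwidth
chosen as in \citet{LMS97}. It does not use $h_1$ or $h_2$, and the
$\widehat d_i$ are computed from the eigenvalues in $O(p^2\log n)$
operations.

\begin{thm}[Upper bound]\label{thm:upper}
Under $(H_1)$--$(H_3)$,
\[
 \sup_{\Sigma\in\cP}\Reg(\hS_r,\Sigma)\le C_r\,n^{-3/2+5/r}.
\]
\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
Under $(H_1)$--$(H_3)$, if $h_2/h_1>1+\sqrt y$, there is $c>0$ such that
\[
 \inf_{\hS}\sup_{\Sigma\in\cP}\Reg(\hS,\Sigma)\ge c\,n^{-3/2}(\log n)^{-2},
\]
where the infimum is over all estimators.
\end{thm}

\begin{col}[Minimax regret]
If $h_2/h_1>1+\sqrt y$, then
$\inf_{\hS}\sup_{\Sigma\in\cP}\Reg(\hS,\Sigma)=n^{-3/2+o(1)}$.
\end{col}

The constant $1+\sqrt y$ cannot be lowered.

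\begin{proposition}\label{prop:sub}
If $h_2/h_1<1+\sqrt y$, then
$\sup_{\Sigma\in\cP}\Reg(\hS_r,\Sigma)\le C_r\,n^{-5/3+5/r}$.
\end{proposition}

\begin{remark}
We do not determine the factor $n^{o(1)}$, or the exact exponent when
$h_2/h_1\le1+\sqrt y$. The proofs use Gaussianity and exclude the hard edge
$y=1$. The constants in \eqref{eq:lepski} have not been tuned for moderate
$n$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Frobenius loss with an estimated shrinkage function}

The loss of a fixed analytic shrinkage rule fluctuates on the scale $p^{-1}$
\citep{LLW26}. Theorem~\ref{thm:upper} shows that, for large $r$, estimation
has no cost on this scale in expectation. The same is true of the realized
loss.

\begin{thm}\label{thm:loss}
Under $(H_1)$--$(H_3)$,
\[
 p\{L(\Sigma^*,\Sigma)-L(\delta(S),\Sigma)\}\prec n^{-1/30},\qquad
 p\{L(\hS_r,\Sigma)-L(\delta(S),\Sigma)\}\prec n^{2/r-1/30}.
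\]
\end{thm}

For $r>60$, a limit law on the scale $p^{-1}$ for one of the three losses
therefore holds for the other two, with the same centering. We do not derive
that law here. The function $\delta$ need not be analytic, so the theorem of
\citet{LLW26} does not apply to it directly.

\subsection{Bayes risk, minimax risk and predictive loss}

The average risk of any estimator over an orbit is at least the risk of
$\Sigma^*$. Theorem~\ref{thm:upper} therefore has the following immediate
consequence.

\begin{col}
For every orthogonally invariant prior on $\cP$, the average risk of $\hS_r$
exceeds the Bayes risk by at most $C_rn^{-3/2+5/r}$. For every orthogonally
invariant subset of $\cP$, its maximum risk exceeds the minimax risk by at
most the same amount.
\end{col}

The out-of-sample Gaussian log-likelihood of a positive definite estimator
is measured by the Kullback--Leibler loss
\[
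 L_{\rm KL}(\hS,\Sigma)
 =p^{-1}\{\tr(\hS^{-1}\Sigma)-\log\det(\hS^{-1}\Sigma)-p\}.
\]

\begin{proposition}\label{prop:KL}
Theorems~\ref{thm:upper} and~\ref{thm:lower} remain true with $L_{\rm KL}$
in place of $L$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:oracle} is proved first, and the upper bound is deduced
from it. The lower bound does not depend on either. The proofs of the
applications come last.

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{sec:proof-oracle}

Spectral parameters $z=x+\ii\eta$ range over
$\bD=\{A_0^{-1}\le x\le A_0,\ 0<\eta\le A_0\}$, where $A_0$ is a large
constant. Put $G=(S-z)^{-1}$ and
\begin{gather*}
 m_n=n^{-1}\tr G,\qquad\theta_n=n^{-1}\tr\Sigma G,\qquad e=m_n-m,\\
 b_n=1-y_n-zm_n,\qquad b=1-y_n-zm=z/w=(1+\theta)^{-1},\\
 v(z)=\Im w(z),\qquad\kappa(z)=|w'(z)|,\qquad N(z)=n\eta v(z),\qquad
 \delta(z)=|w(z)|^2/z.
\end{gather*}
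Let $q(w)=\int|w-t|^{-2}d\nu$. By \eqref{eq:MP}, the range of $w(\cdot)$ is
$\Omega=\{w\in\Cp:q(w)<1\}$, and
\begin{equation}\label{eq:basic}
 \frac\eta v=1-q(w),\qquad
 \Re\psi'(w)=\frac\eta v+2v^2\int\frac{d\nu}{|w-t|^4},\qquad|\psi'(w)|\le2.
\end{equation}
Since $q<1$, the Cauchy--Schwarz inequality shows that $w-z$ and
$\chi=n^{-1}\tr(\Sigma-w)^{-1}$ are bounded. Also $b=1-y_n-w\chi$ and
$m=\chi/b$. Hence, on $\bD$,
\begin{equation}\label{eq:basic2}
 |w|\asymp|b|\asymp1,\quad\eta\le v,\quad
 \tfrac12\le\kappa\le\frac v\eta,\quad\kappa\lesssim v^{-2},\quad
 \Im m=\frac v{|w|^2}+O(\eta).
\end{equation}
As $\Re w'>0$, $v(x+\ii\eta)$ increases with $\eta$. Harnack's inequality
for $v$ gives
\begin{equation}\label{eq:harnack}
 N(\zeta)\ge N(z)\,(\Im\zeta)^2/|\zeta-\bar z|^2.
\end{equation}
For $1\le k\le n$, define $\eta^{(k)}(x)\le\sqrt{k/n}$ by
$N(x+\ii\eta^{(k)})=k$, and put
$\Delta^{(k)}(x)=\eta^{(k)}\kappa(x+\ii\eta^{(k)})$. For $\lambda_i\in J$,
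let $w_i,v_i,\kappa_i$ be the values of $w,v,\kappa$ at
$z_i=\lambda_i+\ii\eta^{(1)}(\lambda_i)$. Then
\begin{equation}\label{eq:Delta}
 \Delta(\lambda_i)=\kappa_i/(nv_i),\qquad v_i\ge n^{-1/2},\qquad
 \kappa_i\le nv_i^2.
\end{equation}

We need three lemmas, which are proved in the appendix. The first two are
deterministic.

\begin{lemma}\label{lem:lip}
Let $z\in\bD$, and evaluate $w,v,\kappa,N$ at $z$.
\begin{itemize}
\item[(i)] For all $\zeta\in\Cp$, $|w(\zeta)-w|\le4\kappa|\zeta-z|$ and
$\kappa(\zeta)\Im\zeta\le4\kappa(|\zeta-z|+\Im\zeta)$.
\item[(ii)] $\Delta^{(K)}(x')\lesssim(1+K/N)\kappa|x'-z|$ for all $x'\in J$
and $1\le K\le n$.
\item[(iii)] $|\psi'(\omega)|\le9/\kappa$ for $|\omega-w|\le v/2$. Moreover,
$w(\cdot)$ continues analytically to the disk $|\zeta-z|<v/(24\kappa)$, and
$|w(\zeta)-w|\le v/12$ there.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:pack}
Let $v\ge n^{-1/2}$ and $\Lambda\ge1/2$. Suppose that
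$\omega_1,\ldots,\omega_Q\in w(\bD)$ have mutual distances at least $v/2$,
with $v\le\Im\omega_k\le2v$ and $|\psi'(\omega_k)|\le1/\Lambda$. Then
$Q\lesssim(\log n)^3/(v\sqrt\Lambda)$.
\end{lemma}

\begin{lemma}\label{lem:res}
Simultaneously for $z\in\bD$, we have $e\prec1/(n\eta)$. Simultaneously for
$z\in\bD$ with $N(z)\gtrsim1$,
\begin{equation}\label{eq:apriori}
 \frac1n\sum_i\frac1{|\lambda_i-z|^2}\prec\frac v\eta,\qquad
 \theta_n-\theta\prec\frac1{n\eta},\qquad
 \theta_n-\theta-\delta(z)e\prec\frac v{n\eta}.
\end{equation}
Finally, $o_i-\delta(\lambda_i)\prec v_i$ for every nonzero $\lambda_i$.
\end{lemma}

We use three standard properties of $\prec$ for quantities bounded by a
power of $n$. First, a bound for each fixed $z$ with $N(z)\gtrsim1$ holds
for all such $z$ simultaneously, by a union bound over a polynomially fine
grid. Second, a bound is preserved by conditional expectation if its right
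side is measurable, by Markov's inequality. Third, deterministic bounds at
each fixed time can be inserted into time integrals and stochastic
integrals, by taking high moments and using the Minkowski and
Burkholder--Davis--Gundy (BDG) inequalities.

\paragraph{Conditioning on an eigenvalue path.}
Fix a small $T\le h_1/2$. For $s\in[-T,0]$, let $X_s=X_{-T}+B_{s+T}$, where
$X_{-T}$ has independent $N(0,\Sigma-TI)$ columns and $B$ is an independent
matrix of standard Brownian motions. Then $X_s$ has population covariance
$\Sigma_s=\Sigma+sI$, and we may take $X=X_0$. All the preceding notation
and lemmas apply at each time, with $h_1/2$ in place of $h_1$.

The nonzero eigenvalues stay positive and distinct. With
$c_{ij}=(\lambda_i+\lambda_j)/\{n(\lambda_i-\lambda_j)^2\}$, It\^o's formula
gives, for $\lambda_i>0$,
\begin{align}
 d\lambda_i&=2\sqrt{\lambda_i/n}\,d\beta_i+
 \Bigl(1+\frac1n\sum_{j\ne i}
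 \frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}\Bigr)ds,\label{eq:sde}\\
 do_i&=\Bigl(1+\sum_{j\ne i}c_{ij}(o_j-o_i)\Bigr)ds+dM_i\notag
\end{align}
\citep{Bru89,Bru91,BY17}. Here $d\beta_i=u_i^\top dB\,\tilde u_i$, with
$\tilde u_i$ the right singular vectors of $X_s$, are independent Brownian
motions. The local martingale $M_i$ is driven by the entries
$u_j^\top dB\,\tilde u_k$ with $j\ne k$, so it is orthogonal to $\beta$.

Let $\mathcal F$ be generated by $\lambda(-T)$ and $\beta$. The coefficients
of \eqref{eq:sde} are locally Lipschitz, so the eigenvalue path is
$\mathcal F$-measurable. Stop when this path leaves a compact set of
configurations with distinct positive entries. By martingale representation,
every element of $L^2(\mathcal F)$ is a function of $\lambda(-T)$ plus an
integral against $\beta$. The stopped $M_i$ therefore has conditional mean
zero given $\mathcal F$. Letting the compact set grow, we find that
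$f_i(s)=\E\{o_i(s)\mid\mathcal F\}$ solves
\begin{equation}\label{eq:flow}
 \dot f_i=1+\sum_{j:\lambda_j\ne\lambda_i}c_{ij}(f_j-f_i).
\end{equation}
This also holds for $\lambda_i=0$, since $\sum_if_i=\tr\Sigma_s$. As $\beta$
is independent of $X_{-T}$, the initial value $f(-T)$ is the vector
\eqref{eq:d} for $\Sigma_{-T}$. In particular, $f$ is adapted. Finally,
$d_i=\E\{f_i(0)\mid\lambda(0)\}$.

\paragraph{Ordering.}
Consider any system of the form \eqref{eq:flow}. The increments
$g_i=f_{i+1}-f_i$ satisfy a linear system $\dot g=\mathcal Ag$ with
\[
 \mathcal A_{il}=\sum_{j>l}(c_{i+1,j}-c_{ij})\quad(l>i),\qquad
 \mathcal A_{il}=\sum_{j\le l}(c_{ij}-c_{i+1,j})\quad(l<i).
\]
When $p>n$ we count the zero eigenvalues as one index, and multiply the
rates into it by $p-n$. If $c_{ij}$ increases as $\lambda_i$ approaches
$\lambda_j$ from either side, these entries are nonnegative, and the
inequalities $g\ge0$ are preserved. This is the case for our rates and for
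the rates $(\lambda_i-\lambda_j)^{-2}$.

To prove (a), suppose that $\Sigma$ has simple eigenvalues. Consider
$-n\Sigma^{-1}+W_s$, where $W$ is a symmetric matrix Brownian motion with
$\E W_{jk}(s)^2=(1+\mathbf 1_{j=k})s$. Its eigenvalues form a Dyson Brownian
motion. By the conditioning argument above, the conditional means of
$u_i^\top\Sigma u_i$ solve \eqref{eq:flow} without the constant term and
with rates $(\lambda_i-\lambda_j)^{-2}$. At $s=0$ they are the eigenvalues
of $\Sigma$ in increasing order, so they are ordered at $s=1$. The density
of $H=-n\Sigma^{-1}+W_1$ is proportional to
$\exp\{-\frac14\tr H^2-\frac n2\tr(H\Sigma^{-1})\}$. Hence the conditional
mean of $u_i^\top\Sigma u_i$ given the eigenvalues of $H$ is exactly the
ratio in \eqref{eq:d}. These ratios are thus ordered for almost every
ordered $\lambda\in\mathbb R^p$, and by continuity for every ordered
$\lambda$ and every $\Sigma$. This proves (a). Applying (a) at time $-T$, we
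also obtain
\begin{equation}\label{eq:order}
 f_1(s)\le\cdots\le f_p(s),\qquad-T\le s\le0.
\end{equation}

\paragraph{Induction on the scale.}
Let $P(K,\tau)$ be the assertion that
\[
 f_i(s)-\delta(\lambda_i)\prec\Delta^{(K)}(\lambda_i)
 \quad\text{for }\lambda_i>0,\text{ uniformly in }s\in[-\tau,0].
\]
Since $\Delta^{(n)}\gtrsim1$, $P(n,T)$ holds. We shall prove that
\begin{equation}\label{eq:induction}
 P(k^2,\tau)\ \Longrightarrow\ P(k,\tau/2)
\end{equation}
for fixed $\tau\le T$ and $k=n^\gamma$ with fixed $0<\gamma\le1/2$.
Lemma~\ref{lem:lip}(ii) gives $\Delta^{(k)}\lesssim k\Delta$, and finitely
many iterations make $\gamma$ as small as we wish. Conditioning on
$\lambda(0)$ then proves (b).

Assume $P(k^2,\tau)$. If $s\in[-\tau,0]$ and $N(z)\ge k/5$, then
Lemma~\ref{lem:lip}(i) and (ii) give
\begin{equation}\label{eq:lipf}
 f_i-\delta(z)\prec k\kappa(z)|\lambda_i-z|\qquad\text{for all }i.
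\end{equation}
For $\lambda_i=0$ this is trivial. Define
\[
 F(z)=\frac1n\sum_i\frac{f_i}{\lambda_i-z}=\E\{\theta_n(z)\mid\mathcal F\},
 \qquad E(z)=F(z)-\theta(z)-\delta(z)e(z).
\]
By Lemma~\ref{lem:res},
\begin{equation}\label{eq:weak}
 E(z)\prec v/(n\eta)\ \text{ if }N(z)\gtrsim1,\qquad
 f_i-\delta(\lambda_i)\prec v_i.
\end{equation}

\emph{Step 1: a derivative bound.} Fix $z$ with $N(z)\ge k/5$ and put
$a=\delta(z)$. We claim that
\begin{equation}\label{eq:bracket}
 z\{F'(z)-am_n'(z)\}-am(z)\prec k\kappa v.
\end{equation}
Let $\rho=v/\kappa\in[\eta,2v]$ and $\tilde z=z+\ii\rho$. Consider $\zeta$
on the segment $[z,\tilde z]$ or in the disk $|\zeta-\tilde z|\le c\rho$,
with $c$ small, enlarging $A_0$ if necessary. Lemma~\ref{lem:lip}(i) gives
$w(\zeta)=w(z)+O(v)$. Hence $v(\zeta)\lesssim v$, and both $\delta(\zeta)$
and $\zeta/b(\zeta)^2=w(\zeta)^2/\zeta$ equal $a+O(v)$. Also
$N(\zeta)\gtrsim1$. On the segment, \eqref{eq:lipf} and \eqref{eq:apriori}
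give
\[
 |F''(\zeta)-am_n''(\zeta)|\le\frac2n\sum_i\frac{|f_i-a|}{|\lambda_i-\zeta|^3}
 \prec\frac{k\kappa v}{\Im\zeta}.
\]
Thus $F'-am_n'$ changes by $O_\prec(k\kappa v)$ between $z$ and $\tilde z$.
On the disk, \eqref{eq:weak} gives $F-\theta-ae\prec v/(n\rho)$. By Cauchy's
estimate, the derivative of this function at $\tilde z$ is
$O_\prec(v/(n\rho^2))$, and $v/(n\rho^2)\le\kappa/(n\eta)\lesssim\kappa v$.
Finally, at $\tilde z$ we have $|m'|\le\Im m/\Im\tilde z\lesssim\kappa$, so
\[
 \theta'-am'=\frac m{b^2}+\Bigl(\frac{\tilde z}{b^2}-a\Bigr)m'
 =\frac{am(z)}z+O(\kappa v).
\]
These three estimates prove \eqref{eq:bracket}.

\emph{Step 2: transport along characteristics.} We claim that
\begin{equation}\label{eq:strong}
 E(z)\prec k\kappa(z)/n
\end{equation}
at each time $s_1\in[-\tau/2,0]$, for $z$ within distance $3n^{-1/4}$ of $J$
with $N(z)\ge k/5$. Let $w,v,\kappa$ be the values at $z$ and time $s_1$.
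For $s\in[-\tau,s_1]$ put
\[
 w_s=w+s-s_1,\qquad z_s=\psi_s(w_s),\qquad
 q_s=\frac1n\sum_j\frac{(t_j+s)^2}{|t_j+s_1-w|^2}.
\]
Then $\eta_s=\Im z_s=v(1-q_s)$ and $\dot q_s\asymp q_s$. It follows that
$\eta_s\ge\eta$, that $w_s$ is the solution of the MP equation at $z_s$ and
time $s$, and that
\begin{equation}\label{eq:etas}
 \eta_s\gtrsim\eta+(s_1-s)v,\qquad
 \int_{-\tau}^{s_1}\frac v{\eta_s}\,ds\lesssim\log n.
\end{equation}
Moreover,
$|\psi_{s_1}'(w)-\psi_s'(w_s)|\le q_{s_1}-q_s\le1-q_s\le|\psi_s'(w_s)|$.
Along the whole curve we therefore have $\kappa(z_s)\le2\kappa$ and
$N(z_s)\ge k/5$. The quantity $\chi$ is constant along the curve. With
$a=\delta(z_s)=\bar w_s/b$, this gives
\begin{equation}\label{eq:char}
 \dot b=-mb,\quad\dot z=1-y_n-2zm,\quad\dot m=m^2,\quad
 \dot\theta=m(1+\theta),\quad\dot a=b^{-1}+am.
\end{equation}
Since $zm=w_s\chi$ is bounded, the curve stays in $\bD$ if $T$ is small.

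For fixed $z$, write $G_i=(\lambda_i-z)^{-1}$. By \eqref{eq:sde} and
\eqref{eq:flow}, the coefficient of $f_i$ in the drift of $nF(z)$ is
\[
 \frac1n\sum_{j=1}^p(\lambda_i+\lambda_j)G_i^2G_j-G_i^2+\frac2n\lambda_iG_i^3
 =m_nG_i+(y_n-1+2zm_n)G_i^2+\frac2n\lambda_iG_i^3.
\]
Put $R[f]=2n^{-2}\sum_if_i\lambda_iG_i^3$ and
$dM[f]=-2n^{-3/2}\sum_if_i\sqrt{\lambda_i}\,G_i^2\,d\beta_i$. Along the
curve,
\begin{align*}
 dF&=\{2zeF'+m_n(1+F)+R[f]\}\,ds+dM[f],\\
 dm_n&=\{2zem_n'+m_n^2+R[1]\}\,ds+dM[1].
\end{align*}
Using \eqref{eq:char} and $1+F-am_n=b^{-1}-am+E$, we obtain
\[
 b^{-1}d(bE)=e\bigl\{E+2z(F'-am_n')-2am\bigr\}\,ds+R[f-a]\,ds+dM[f-a].
\]
The expression in braces is $O_\prec(k\kappa v)$ by \eqref{eq:weak} and
\eqref{eq:bracket}, and $e\prec1/(n\eta_s)$. By \eqref{eq:lipf} and
\eqref{eq:apriori},
\[
 R[f-a]\prec\frac{k\kappa}n\frac v{\eta_s},\qquad
 \frac4{n^3}\sum_i\lambda_i|f_i-a|^2|G_i|^4
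 \prec\Bigl(\frac{k\kappa}n\Bigr)^2\frac v{\eta_s}.
\]
The last sum is the rate of quadratic variation of the martingale. At
$s=-\tau$ we have $\eta_s\gtrsim v$, so $E\prec1/n$ by \eqref{eq:weak}.
Integration with \eqref{eq:etas} proves \eqref{eq:strong}.

\emph{Step 3: individual values.} Fix a time in $[-\tau/2,0]$. Let
$x=\lambda_i\in J$, $\eta=\eta^{(k)}(x)$ and $z=x+\ii\eta$. We must show
that $f_i-\delta(x)\prec\kappa\eta$. Let $c_0$ be a small constant. If
$\kappa\eta\ge c_0v$, this follows from \eqref{eq:weak}, since $v_i\le v$.

Suppose that $\kappa\eta<c_0v$. For either choice of sign, put
$\zeta_l=x\pm\eta+\ii l\eta$ for $l=1,2$, and
\[
 \phi(\lambda)=(\lambda-x)\Bigl(\frac1{|\lambda-\zeta_1|^2}
 -\frac1{|\lambda-\zeta_2|^2}\Bigr)
 =\Im\sum_{l=1}^2\frac{\alpha_l}{\lambda-\zeta_l},\qquad
 \alpha_1=\pm1+\ii,\quad\alpha_2=\mp\tfrac12-\ii.
\]
The function $\phi$ has the sign of $\lambda-x$. By \eqref{eq:order},
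$\sum_j(f_j-f_i)\phi(\lambda_j)\ge0$, that is,
\begin{equation}\label{eq:sign}
 \{f_i-\delta(x)\}\,\frac1n\sum_j\phi(\lambda_j)
 \le\frac1n\sum_j\{f_j-\delta(x)\}\phi(\lambda_j).
\end{equation}
By \eqref{eq:harnack} and Lemma~\ref{lem:lip}(i), $N(\zeta_l)\ge k/5$,
$\kappa(\zeta_l)\lesssim\kappa$, and both $m(\zeta_l)-m(z)$ and
$\delta(\zeta_l)-\delta(x)$ are $O(\kappa\eta)$. Hence
\[
 \frac1n\sum_j\phi(\lambda_j)=\Im\sum_l\alpha_lm_n(\zeta_l)
 =\pm\frac v{2|w|^2}+O(\kappa\eta)+O_\prec(v/k).
\]
For small $c_0$, this has the chosen sign and modulus comparable to $v$,
with overwhelming probability. By \eqref{eq:strong} and \eqref{eq:LP}, the
right side of \eqref{eq:sign} equals
\[
 \int\{\delta(\lambda)-\delta(x)\}\phi(\lambda)\,\varrho(d\lambda)
 +O_\prec(k\kappa/n).
\]
Here $|\delta(\lambda)-\delta(x)|\lesssim\kappa|\lambda-z|$ and
$|\phi(\lambda)|\lesssim\eta^2|\lambda-z|^{-3}$, so the integral is
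$O(\kappa\eta v)$. Also $k/n=\eta v$. The two choices of sign in
\eqref{eq:sign} now bound $f_i-\delta(x)$ from above and from below by
$O_\prec(\kappa\eta)$. This proves \eqref{eq:induction}, and hence (b).

\paragraph{Summation.}
Divide the indices with $\lambda_i>0$ into $O(\log^2n)$ dyadic classes
\[
 I(v,\Lambda)=\{i:v\le v_i<2v,\ \Lambda\le\kappa_i<2\Lambda\}.
\]
In one class, choose a maximal $v/2$-separated subset of the points $w_i$,
and let $Q$ be its size. Every $w_i$ of the class is within $v/2$ of a
chosen $w_k$. Lemma~\ref{lem:lip}(iii) then gives
$|\lambda_i-\lambda_k|\le5\rho$, where $\rho=v/\Lambda\gtrsim\Im z_k$. Since
$v(z_k+\ii\rho)\lesssim v$ by Lemma~\ref{lem:lip}(i), \eqref{eq:apriori}
shows that there are $O_\prec(n\rho v)$ such eigenvalues. By
Lemma~\ref{lem:pack} and \eqref{eq:Delta},
\begin{equation}\label{eq:class}
 |I(v,\Lambda)|\prec\frac{Qnv^2}\Lambda\prec\frac{nv}{\Lambda^{3/2}},\qquad
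 \sum_{i\in I(v,\Lambda)}\Delta(\lambda_i)^2\prec\frac{Q\Lambda}n
 \prec\frac{\sqrt\Lambda}{nv}\lesssim n^{-1/2}.
\end{equation}
This proves the first assertion of (c).

It remains to treat the null space when $p>n$. Integrate $n(\theta_n-\theta)$
over a fixed rectangle in the right half-plane that surrounds $J$ at positive
distance. For $|\eta|\ge n^{-1/2}$ use \eqref{eq:apriori}. On the rest of the
contour both transforms are Lipschitz, so their difference is
$O_\prec(n^{-1/2})$. We get
$\sum_{\lambda_i>0}o_i-n\int_J\delta\,d\varrho\prec1$. Since
$\sum_io_i=n\int\delta\,d\varrho=\tr\Sigma$,
\begin{equation}\label{eq:null}
 o_i-\delta(0)\prec n^{-1},\qquad d_i-\delta(0)\prec n^{-1}
 \qquad(\lambda_i=0).
\end{equation}
Together with (b), this completes the proof of (c). \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof-upper}

For $x\in J$, evaluate $v$ and $\kappa$ at $x+\ii\eta^{(1)}(x)$ and put
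$\rho=v/\kappa$. Then $\Delta(x)=1/(n\rho)$ and
$n^{-1}\lesssim\eta^{(1)}\le\rho\lesssim1$. We first show that
\begin{equation}\label{eq:bias}
 \Bigl|\sum_{j=0}^r(-1)^j\binom rj\um(x+\ii j\eta)\Bigr|\lesssim\frac1{n\eta}
 \qquad\text{for }\eta\le\rho n^{-1/r}.
\end{equation}
If $\eta^{(1)}\ge\rho/48$, Lemma~\ref{lem:lip}(i) bounds the left side by a
constant times $\kappa\rho=1/(n\eta^{(1)})\lesssim1/(n\rho)$. Otherwise,
Lemma~\ref{lem:lip}(iii) shows that $\um=-1/w$ continues to a bounded
analytic function on the disk of radius $\rho/48$ about $x$. The left side
is an $r$th difference, so it is $O((\eta/\rho)^r)=O(1/n)$.

Since $\um_n-\um=e$, Lemma~\ref{lem:res} and \eqref{eq:bias} show that, with
overwhelming probability,
\[
 |\widehat m_\eta(x)-\um(x)|\le n^{1/r}/(n\eta)
 \quad\text{for all }x\in J\text{ and }\eta\le\rho n^{-1/r}.
\]
Let $\eta_0$ be the largest point of $\mathcal H_x$ not exceeding
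$\rho n^{-1/r}$. It is at least $\rho n^{-1/r}/2$ and satisfies
\eqref{eq:lepski}. Hence $\widehat\eta\ge\eta_0$, and
\[
 |\widehat m(x)-\um(x)|\le3n^{1/r}/(n\eta_0)\le6n^{2/r}\Delta(x).
\]
At $x=\lambda_i$ this tends to zero, because
$\Delta(\lambda_i)\prec n^{-1/4}$ and $r\ge9$. As $|\um|\asymp1$ on $J$, the
values before clipping satisfy
\begin{equation}\label{eq:dhat}
 \widehat d_i-\delta(\lambda_i)\prec n^{2/r}\Delta(\lambda_i)
 \qquad(\lambda_i>0).
\end{equation}
If $p>n$, the identity $\sum_id_i=\tr\Sigma$ gives
\[
 \sum_{\lambda_i=0}(\widehat d_i-d_i)^2\le\frac2{p-n}
 \Bigl\{(\tr S-\tr\Sigma)^2+n\sum_{\lambda_i>0}(\widehat d_i-d_i)^2\Bigr\},
\]
and $\tr S-\tr\Sigma\prec1$. Theorem~\ref{thm:oracle} now yields
\begin{equation}\label{eq:total}
 \sum_i(\widehat d_i-d_i)^2\prec n^{-1}+n^{4/r}\sum_{\lambda_i>0}\Delta(\lambda_i)^2
 \prec n^{4/r-1/2}.
\end{equation}
In particular, clipping has no effect with overwhelming probability. After
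clipping, the sum is always at most $p(\tr S+h_2)^2$, so the exceptional
event is negligible in expectation. Lemma~\ref{lem:bayes} completes the
proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof-lower}

By scaling, take $h_1=1$. In this subsection the sample eigenvalues are
labelled in decreasing order. Let $K=\lfloor\sqrt n/\log^2n\rfloor$. In a
fixed compact subinterval of $(1/h_2,1/(1+\sqrt y))$, choose equally spaced
points $a_1<\cdots<a_K$ with spacing $\sigma\asymp1/K$. For
$\omega\in\{0,1\}^K$, put
\[
 \Sigma_\omega=\diag(t_1,\ldots,t_K,1,\ldots,1),\qquad
 1/t_k=a_k+\omega_kn^{-1/2}.
\]

\emph{Step 1: the spikes are separated.} We show that, with probability
$1-O(n^{-10})$, for every $k\le K$,
\begin{equation}\label{eq:sep}
 \min_{j\ne k}|\lambda_j-\lambda_k|\gtrsim\frac1K,\qquad
 \sum_{j\ne k}\frac1{(\lambda_j-\lambda_k)^2}\lesssim n,\qquad
 |u_k(k)|\ge c_1,
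\end{equation}
where $u_j(k)$ is the $k$th coordinate of $u_j$ and $c_1>0$ is fixed.

Let $\mathcal T=\diag(t_1,\ldots,t_K)$. Write the first $K$ rows of
$n^{-1/2}X$ as $Y_1=n^{-1/2}\mathcal T^{1/2}Z$ and the remaining rows as
$Y_0$. To the right of $(1+\sqrt y)^2$, the function
$\mu(x)=n^{-1}\tr(x-Y_0^\top Y_0)^{-1}$ converges locally uniformly to a
decreasing function with range $(0,1/(1+\sqrt y))$. This holds with
overwhelming probability, by the bound on $\|Y_0\|$ and
Lemma~\ref{lem:res} for the identity population. Choose a compact interval
$I\subset((1+\sqrt y)^2,\infty)$ such that $\mu(I)$ contains a fixed
neighborhood of all the $a_k$. On $I$ we have $-\mu'\asymp1$.

For $x\in I$, the lower block of $S-x$ is negative definite, and its Schur
complement is $x\mathcal T^{1/2}(D+W)\mathcal T^{1/2}$, where
\[
 D=\mu(x)I_K-\mathcal T^{-1},\qquad
 W=n^{-1}Z(x-Y_0^\top Y_0)^{-1}Z^\top-\mu(x)I_K.
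\]
Bernstein's inequality for Gaussian quadratic forms, applied given $Y_0$ on
a grid in $I$, shows that $\max_{j,l,x}|W_{jl}|\lesssim\sqrt{\log n/n}$ with
probability $1-O(n^{-10})$. At the points where $\mu(x)=a_k\pm\sigma/4$, we
have $\sum_j|D_{jj}|^{-1}\lesssim K\log n$. Therefore
\[
 \bigl\||D|^{-1/2}W|D|^{-1/2}\bigr\|_F\lesssim K\log n\sqrt{\log n/n}=o(1),
\]
and $D+W$ has the inertia of $D$. The numbers of eigenvalues of $S$ above
these two points are thus $k$ and $k-1$. Hence
$|\mu(\lambda_k)-a_k|\le\sigma/4$. Also $\lambda_{K+1}\le\|Y_0\|^2$ by
interlacing. This gives the first two bounds in \eqref{eq:sep}.

Let $u'$ consist of the first $K$ coordinates of $u_k$. From
$\sqrt{\lambda_k}\le\|Y_1\|\|u'\|+\|Y_0\|$ we get $\|u'\|\gtrsim1$. The
vector $g=\mathcal T^{1/2}u'$ satisfies $(D+W)g=0$ at $x=\lambda_k$. Hence
\[
 \sum_{j\ne k}|g_j|\le\max_{j,l}|W_{jl}|\,\|g\|_1\sum_{j\ne k}|D_{jj}|^{-1}
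 =o(1)\|g\|_1,
\]
which gives the third bound.

\emph{Step 2: the vector $d$ determines the spikes.} By Markov's inequality,
with probability $1-O(n^{-9})$ the eigenvalues satisfy the first two bounds
in \eqref{eq:sep}, and the third fails with conditional probability at most
$1/n$. For such eigenvalues we claim that
\begin{equation}\label{eq:invert}
 1-\frac{d_k}{t_k}=\frac1n\sum_{j\ne k}\frac{d_j}{\lambda_k-\lambda_j}
 +O\Bigl(\frac Kn\Bigr),\qquad k\le K.
\end{equation}
Write $\langle\cdot\rangle$ for expectation under the tilted Haar measure in
\eqref{eq:d}. Put $A=U^\top\Sigma_\omega U$, $P=A^{-1}$ and
$\alpha_j=u_j(k)$. Then $\|\alpha\|=1$ and $P\alpha=\alpha/t_k$. Let
$\varphi$ be a smooth function with values in $[0,1]$ that vanishes near zero
and equals one outside $(-c_1,c_1)$. Define
\[
 \xi_j=\varphi(\alpha_k)(A_{kj}-A_{kk}\alpha_j/\alpha_k).
\]
Since $\xi_k=0$,
\begin{equation}\label{eq:xi}
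 \sum_{j\ne k}P_{kj}\xi_j=\varphi(\alpha_k)(1-A_{kk}/t_k).
\end{equation}
For $j\ne k$, let $\partial$ be the infinitesimal rotation with
$\partial u_k=u_j$ and $\partial u_j=-u_k$. It preserves Haar measure, and
the derivative of the exponent in \eqref{eq:d} is
$-n(\lambda_k-\lambda_j)P_{kj}$. Integration by parts gives
$\langle\partial\xi_j\rangle=n(\lambda_k-\lambda_j)\langle P_{kj}\xi_j\rangle$.
We have $\partial A_{kj}=A_{jj}-A_{kk}$, $\partial A_{kk}=2A_{kj}$,
$\partial\alpha_k=\alpha_j$ and
$\partial(\alpha_j/\alpha_k)=-1-\alpha_j^2/\alpha_k^2$. Therefore
\[
 \partial\xi_j=\varphi(\alpha_k)A_{jj}+O(A_{kj}^2+\alpha_j^2),
\]
and the error terms have bounded sum over $j$. Divide by
$n(\lambda_k-\lambda_j)$, sum over $j\ne k$, and use \eqref{eq:xi} and
\eqref{eq:sep}. Removing the factor $\varphi$ costs $O(1/n)$, because
$n^{-1}\sum_{j\ne k}|\lambda_k-\lambda_j|^{-1}\lesssim1$. This proves
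\eqref{eq:invert}.

\emph{Step 3: testing.} We show that every statistic
$\tilde d\in\mathbb R^p$ satisfies
\begin{equation}\label{eq:lowd}
 \max_\omega\E_\omega\|\tilde d-d\|^2\gtrsim K/n.
\end{equation}
We may assume that $\tilde d\in[1,h_2]^p$. Put
\[
 \widehat a_k=\frac1{\tilde d_k}\Bigl(1-\frac1n\sum_{j\ne k}
 \frac{\tilde d_j}{\lambda_k-\lambda_j}\Bigr),\qquad
 \widehat\omega_k=\mathbf 1\{\widehat a_k>a_k+n^{-1/2}/2\}.
\]
On the event of Step 2, \eqref{eq:invert} and \eqref{eq:sep} give
\[
 |\widehat a_k-1/t_k|\lesssim|\tilde d_k-d_k|+n^{-1/2}\|\tilde d-d\|+K/n.
\]
An error in $\widehat\omega_k$ forces the left side to be at least
$n^{-1/2}/2$. Consequently,
\[
 \E_\omega\#\{k:\widehat\omega_k\ne\omega_k\}
 \lesssim n\,\E_\omega\|\tilde d-d\|^2+K^3/n+Kn^{-9},
\]
and the last two terms are $o(K)$. If $\omega$ and $\omega'$ differ in one
coordinate, the Kullback--Leibler divergence between the laws of $X$ is
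$\frac n2(\gamma-1-\log\gamma)$ with $\gamma=1+O(n^{-1/2})$, which is
bounded. By Assouad's lemma \citep[Theorem 2.12]{Tsy09}, the expected number
of errors is at least $cK$ for some $\omega$. This proves \eqref{eq:lowd}.

Finally, by convexity, replacing an estimator by the equivariant average
$\widetilde\Sigma(X)=\int O^\top\hS(OX)O\,dO$ does not increase its maximal
regret over $\cP$. With $\tilde d_i=u_i^\top\widetilde\Sigma u_i$,
Lemma~\ref{lem:bayes} gives
$p\Reg(\widetilde\Sigma,\Sigma_\omega)\ge\E_\omega\|\tilde d-d\|^2$. The
theorem follows from \eqref{eq:lowd}. \qed

\subsection{Proof of Proposition~\ref{prop:sub}}

For $u,t\in[h_1,h_2]$ we have $|u-t|/t\le h_2/h_1-1<\sqrt y$. Hence $q>1$ on
a fixed complex neighborhood of $[h_1,h_2]$, and $\Omega$ stays away from
that interval. Since $q$ is monotone on each remaining half-line, $q=1$ at
exactly two real points $w_\pm$. The support of $\varrho$ in $(0,\infty)$ is
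then the interval with endpoints $\psi(w_\pm)$ \citep{SC95}. These edges are
separated from zero and from each other, and $w_\pm$ are separated from the
$t_j$. Under these conditions, the edge rigidity theorem of \citet{KY17}
states that every nonzero $\lambda_i$ is within $O_\prec(n^{-2/3})$ of the
support.

On $w(\bD)$ we have $|\psi'(w)|\gtrsim\min_\pm|w-w_\pm|$. If $v\gtrsim1$,
this follows from \eqref{eq:basic2}. If $v$ is small, then $\Re\psi''$ has a
fixed sign and is bounded away from zero on the segment joining $w$ to the
zero $w_\pm$ of $\psi'$ on the same side of $[h_1,h_2]$. The points $w_i$ of
a class $I(v,\Lambda)$ therefore lie within $C/\Lambda$ of $w_\pm$. Thus
$Q\lesssim1/(v\Lambda)$, and the sum in \eqref{eq:class} is
$O_\prec(1/(nv))$.

The same inequality gives $\kappa\lesssim1/v$. With $\kappa\le v/\eta$ we get
$\kappa\lesssim\eta^{-1/2}$, so $w$ is $1/2$-H\"older by
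Lemma~\ref{lem:lip}(i). The function $q$ is Lipschitz on $\overline\Omega$,
and $q(w(x))=1$ on the support. Comparing $z_i$ with the nearest point of
the support gives
\[
 \frac1{nv_i^2}=1-q(w_i)\prec n^{-1/3}+(nv_i)^{-1/2}.
\]
Hence $1/v_i\prec n^{1/3}$ and $\sum_i\Delta(\lambda_i)^2\prec n^{-2/3}$.
Insert this in \eqref{eq:total}. \qed

\subsection{Proofs of Theorem~\ref{thm:loss} and Proposition~\ref{prop:KL}}

\paragraph{Proof of Theorem~\ref{thm:loss}.}
Write $\delta_i=\delta(\lambda_i)$. Then
\[
 p\{L(\hS_r,\Sigma)-L(\delta(S),\Sigma)\}
 =\sum_i(\widehat d_i-\delta_i)^2+2\sum_i(\widehat d_i-\delta_i)(\delta_i-o_i),
\]
and the same identity holds for $\Sigma^*$ with $d_i$ in place of
$\widehat d_i$. The first sum and the terms with $\lambda_i=0$ are controlled
by Theorem~\ref{thm:oracle}(c), \eqref{eq:null} and \eqref{eq:total}. By
Theorem~\ref{thm:oracle}(b) and \eqref{eq:dhat}, it suffices to prove that
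\begin{equation}\label{eq:cross}
 \sum_{\lambda_i>0}\Delta(\lambda_i)|o_i-\delta_i|\prec n^{-\gamma},
 \qquad\gamma=1/30.
\end{equation}
Since $o_i-\delta_i\prec v_i$, \eqref{eq:class} shows that the class
$I(v,\Lambda)$ contributes $O_\prec(v/\sqrt\Lambda)$. This settles the
indices with $v_i<n^{-\gamma}$.

Put $\eta=n^{-1/3}$. Cover the remaining eigenvalues by $O(1/\eta)$ intervals
of radius $\eta$, each centered at one of them. For a center $x$, let
$z=x+\ii\eta$, $a=|w(z)|^2/x$ and $A=\Sigma-aI$. Then $v\ge n^{-\gamma}$ and
$\kappa\lesssim n^{2\gamma}$. Let $\zeta_1,\zeta_2\in\{z,\bar z\}$, indicate
these arguments by subscripts, and let $[\,\cdot\,]$ denote the divided
difference at $\zeta_1,\zeta_2$. Estimate \eqref{eq:two} of the appendix,
Lemma~\ref{lem:res} and the resolvent identity give
\[
 n^{-1}\tr(AG_1AG_2)=\frac{[w]-1}{b_1b_2}-2a[\theta]+a^2[m]+O_\prec(1).
\]
If $\zeta_1=\zeta_2$, the deterministic terms are $O(\kappa)$. Otherwise they
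equal $av/(x\eta)$, $-2av/(x\eta)$ and $av/(x\eta)$ up to $O(1)$, and they
cancel. Hence $\tr\{(A\Im G)^2\}\prec n^{1+2\gamma}$. As in \citet{CES21},
expand this trace in the eigenbasis and keep only diagonal terms. This gives
\[
 \sum_{|\lambda_i-x|\le\eta}(o_i-a)^2\prec\eta^2n^{1+2\gamma}.
\]
In this sum $|a-\delta_i|\lesssim\kappa\eta$. Adding over the intervals, we
get $\sum(o_i-\delta_i)^2\prec n^{2/3+2\gamma}$ over the indices with
$v_i\ge n^{-\gamma}$. For these indices
$\Delta(\lambda_i)\lesssim n^{-1+3\gamma}$. By the Cauchy--Schwarz
inequality, their contribution to \eqref{eq:cross} is
$O_\prec(n^{-1/6+4\gamma})=O_\prec(n^{-\gamma})$. \qed

\paragraph{Proof of Proposition~\ref{prop:KL}.}
The difference $L_{\rm KL}(\hS,\Sigma)-L_{\rm KL}(\Sigma^*,\Sigma)$ is affine
in $\Sigma$. Its posterior mean under the Haar prior is therefore
$L_{\rm KL}(\hS,\Sigma^*)\ge0$. So $\Sigma^*$ is again the best equivariant
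rule, and an equivariant $\hS$ has regret $\E L_{\rm KL}(\hS,\Sigma^*)$. For
$\hS_r$, this is the mean of
$p^{-1}\sum_i\{d_i/\widehat d_i-\log(d_i/\widehat d_i)-1\}$. The upper bound
follows from \eqref{eq:total}, with clipping controlling the exceptional
event.

For the lower bound, the loss is convex in $\hS^{-1}$, so we may average
$\hS^{-1}$ and assume equivariance. Put $\pi_i=u_i^\top\hS^{-1}u_i$, and let
$\tilde d_i$ be the point of $[h_1,h_2]$ nearest to $1/\pi_i$. Hadamard's
inequality gives
\[
 pL_{\rm KL}(\hS,\Sigma^*)\ge\sum_i\{\pi_id_i-\log(\pi_id_i)-1\}
 \gtrsim\|\tilde d-d\|^2,
\]
and \eqref{eq:lowd} applies. \qed

\appendix
\section{Supporting Estimates}

\subsection{Proof of Lemma~\ref{lem:lip}}

On the closed unit ball of a complex Euclidean space,
$|1-\langle f,g\rangle|^{1/2}$ satisfies the triangle inequality
\citep[Proposition 5.1.2]{Rud80}. Put $\omega=w(\zeta)$. The functions
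$f=(w-t)^{-1}$ and $g=(\omega-t)^{-1}$ lie in the unit ball of $L^2(\nu)$,
and \eqref{eq:MP} gives
\[
 1-\langle f,\bar f\rangle=\psi'(w),\qquad
 1-\langle f,g\rangle=\frac{z-\bar\zeta}{w-\bar\omega},\qquad
 1-\langle g,\bar f\rangle=\frac{z-\zeta}{w-\omega}.
\]
Both fractions have modulus at most $|\zeta-\bar z|/|w-\omega|$. The triangle
inequality for $f,g,\bar f$ therefore yields
$|w(\zeta)-w|\le4\kappa|\zeta-\bar z|$. The analytic function
$\{w(\zeta)-w\}/(\zeta-\bar z)$ is bounded by $4\kappa$ on $\Cp$ and vanishes
at $z$. The Schwarz lemma gives the first bound in (i), and Cauchy's estimate
gives the second.

For (ii), put $R=|x'-z|$. By \eqref{eq:harnack}, $N(x'+\ii R)\ge N/4$. Since
$v$ increases along vertical lines, $\eta^{(K)}(x')\le(1+4K/N)R$. Now apply
the second bound in (i).

For (iii), put $I_4=\int|w-t|^{-4}d\nu$. By \eqref{eq:basic},
$2v^2I_4\le1/\kappa$. We have
\[
 \Im\psi'(w)=2v\int\frac{\Re w-t}{|w-t|^4}\,d\nu,\qquad
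 \Bigl|\frac1{(w-t)^3}-\frac{\Re w-t}{|w-t|^4}\Bigr|\le\frac{3v}{|w-t|^4}.
\]
Hence $v|\psi''(w)|\le|\Im\psi'(w)|+6v^2I_4\le4/\kappa$. If
$\tau=|\omega-w|/v\le1/2$, then $|\psi'''(\omega)|\le96I_4$, and so
\[
 |\psi'(\omega)-\psi'(w)|\le(4\tau+24\tau^2)/\kappa.
\]
This gives the bound $9/\kappa$. For $\tau\le1/12$ the right side is at most
$|\psi'(w)|/2$. Thus $\psi$ is injective on the disk of radius $v/12$ about
$w$. By Rouch\'e's theorem, its image contains the disk of radius
$v/(24\kappa)$ about $z$. The inverse is the required continuation. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}

Put $\ell=v\sqrt\Lambda$ and $M=Q\ell$, and consider the rational function
\[
 g(\omega)=\omega+\frac\ell2\sum_{k=1}^Q
 \Bigl(\frac1{\omega_k-\omega}+\frac1{\bar\omega_k-\omega}\Bigr).
\]
Its poles are $v/2$-separated and lie in a bounded part of the strip
$|\Im\omega|\le2v$. Hence $|g|\lesssim\sqrt\Lambda\log n$ at bounded points
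whose distance from all poles is at least $v/4$. We compute the sum of the
residues of $g^3\psi'$ in two ways.

On circles of radius $v/4$ about $\omega_k$ and $\bar\omega_k$,
Lemma~\ref{lem:lip}(iii) gives $|\psi'|\le9/\Lambda$. The residue at each of
these points is therefore $O(\ell\log^3n)$. The residues at the $t_j$ add up
to $-3\int g^2g'\,d\nu$. On the real line $g$ is real, and
\[
 g'(t)=1+\ell\sum_k\Re\frac1{(\omega_k-t)^2}
 \ge-\ell\sum_k\frac{2(\Im\omega_k)^2}{|\omega_k-t|^4}.
\]
By \eqref{eq:basic}, each term of the last sum has $\nu$-integral at most
$1/\Lambda$. Thus $-3\int g^2g'\,d\nu\le CM\log^2n$. The sum of all residues
is real and at most $CM\log^3n$.

This sum is also the coefficient of $\omega^{-1}$ at infinity. Put
$M_j=\ell\sum_k\Re(\omega_k^j)=O(M)$ and $\nu_j=\int t^jd\nu=O(1)$. Then
\begin{align*}
 g^3&=\omega^3-3M\omega-3M_1+3(M^2-M_2)\omega^{-1}+\cdots,\\
 \psi'&=1-\nu_0\omega^{-2}-2\nu_1\omega^{-3}-3\nu_2\omega^{-4}-\cdots.
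\end{align*}
The coefficient is $3(M^2-M_2+M\nu_0-\nu_2)\ge3M^2-CM-C$. Comparing the two
bounds gives $M\lesssim\log^3n$. \qed

\subsection{Proof of Lemma~\ref{lem:res}}

\paragraph{The bound on $e$.}
We use the method of characteristics \citep{HL19,vSW19} for a block
linearization, as in \citet{MM26} and \citet{Nyk26}. We give the argument
because no spectral regularity is available here.

Fix a small $\varepsilon>0$ and suppose first that
$N(z)\ge n^{3\varepsilon}$. Put $\zeta=\sqrt z$, $\mu_2=\zeta\um(z)$ and
$\mu_1=-n^{-1}\tr(\zeta\Sigma^{-1}+\mu_2)^{-1}$. The MP equation reads
$-1/\mu_2=\zeta+\mu_1$. Since $\Im\zeta\asymp\eta$, the identity
$\Im\{\zeta/(\lambda-z)\}=(\lambda+|z|)\Im\zeta/|\lambda-z|^2$ gives
$\Im\mu_2\asymp\Im\um\asymp v$. The MP equation then gives
$\Im\mu_1\lesssim v$, and the definition of $\mu_1$ gives
$\Im\mu_1\gtrsim v$.

Let $Z_s$, $0\le s\le1$, be a $p\times n$ matrix of independent Brownian
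motions with variance $s/n$. Define
\[
 \cG=\begin{pmatrix}-\zeta\Sigma^{-1}-(1-s)\mu_2&Z_s\\
 Z_s^\top&-\zeta-(1-s)\mu_1\end{pmatrix}^{-1},\qquad
 g_a=n^{-1}\tr\cG_{aa}\quad(a=1,2).
\]
Then $g_a(0)=\mu_a$, and $g_2(1)$ has the law of $\zeta\um_n(z)$. Put
$r_s=c\eta/v+1-s$ with $c$ small. We have
$-\Im\cG^{-1}\succeq r_s\diag(\Im\mu_2\,I_p,\Im\mu_1\,I_n)$ and
$\Im\cG=\cG(-\Im\cG^{-1})\cG^*$. Therefore
\begin{equation}\label{eq:ward}
 \|\cG\|\lesssim\frac1{r_sv},\qquad
 \|\cG_{a1}\|_F^2\Im\mu_2+\|\cG_{a2}\|_F^2\Im\mu_1\le\frac{n\Im g_a}{r_s}.
\end{equation}
With $\cG^{\rm o}$ the off-diagonal block part of $\cG$, It\^o's formula
gives
\begin{align*}
 dg_a={}&n^{-1}\{(g_2-\mu_2)\tr\cG_{a1}\cG_{1a}
 +(g_1-\mu_1)\tr\cG_{a2}\cG_{2a}\}\,ds\\
 &+n^{-2}\tr(\cG\cG^{\rm o}\cG)_{aa}\,ds+dM_a,
\end{align*}
where the quadratic variation of $M_a$ grows at rate at most
$4n^{-3}\|\cG\|^2\|\cG\|_F^2$.

Let $\Xi_s=\max_a|g_a-\mu_a|/\Im\mu_a$, and stop when $\Xi_s$ reaches
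$n^{-\varepsilon}$. Until then, \eqref{eq:ward} gives
$\|\cG\|_F^2\lesssim n/r_s$. The first drift term is at most
$(1+n^{-\varepsilon})\Xi_s\Im\mu_a/r_s$ in modulus, and the second is
$O(1/(nr_s^2v))$. The rate of quadratic variation is $O(1/(n^2r_s^3v^2))$.
Apply the BDG inequality on dyadic ranges of $r_s$. With overwhelming
probability, up to the stopping time,
\[
 \Xi_s\le\frac{n^\varepsilon}{nv^2r_s}
 +(1+n^{-\varepsilon})\int_0^s\frac{\Xi_u}{r_u}\,du.
\]
Since $r_1\gtrsim1/n$, Gronwall's inequality yields
$\Xi_s\lesssim n^\varepsilon\log n/(nv^2r_s)$. This is $o(n^{-\varepsilon})$,
because $nv^2r_s\gtrsim N(z)$. The process therefore reaches $s=1$ without
stopping, and $|e|\lesssim n^\varepsilon\log n/(n\eta)$. A grid argument
makes this simultaneous in $z$.

If $N(z)<n^{3\varepsilon}$, choose $\tilde z=x+\ii\tilde\eta$ with
$N(\tilde z)=n^{3\varepsilon}$. The functions $\eta\Im m_n$ and $\eta\Im m$
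increase with $\eta$. For $\eta'\le\tilde\eta$ this gives
\[
 |e'(x+\ii\eta')|\le\frac{\tilde\eta\,\Im(m_n+m)(\tilde z)}{\eta'^2}
 \lesssim\frac{n^{3\varepsilon}}{n\eta'^2}.
\]
Integration proves $e\prec1/(n\eta)$ on all of $\bD$. The first bound in
\eqref{eq:apriori} follows, since its left side is $\Im m_n/\eta$.

\paragraph{Weighted traces.}
We use Gaussian integration by parts, which \citet{BG22} applied to the
Ledoit--P\'ech\'e formula, together with Meyer's inequality
\citep[Proposition 1.5.7]{Nua06}. The latter states that, for independent
standard Gaussian variables $Z_\alpha$ and smooth functions $V_\alpha$ with
values in a Hilbert space,
\[
 \Bigl\|\sum_\alpha(Z_\alpha V_\alpha-\partial_\alpha V_\alpha)\Bigr\|_{L^k}
 \le C_k\bigl(\|V\|_{L^k}+\|\nabla V\|_{L^k}\bigr),\qquad1<k<\infty.
\]
Here $V$ and $\nabla V$ carry Hilbert--Schmidt norms, and $C_k$ does not
depend on the dimension. We call the sum on the left the divergence of $V$.

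Write $Y=n^{-1/2}X=n^{-1/2}\Sigma^{1/2}Z$ and $E_\alpha=\partial_\alpha Y$.
For matrices $A$ of the appropriate sizes,
\[
 \sum_\alpha E_\alpha AE_\alpha^\top=\frac{\tr A}n\Sigma,\qquad
 \sum_\alpha E_\alpha^\top AE_\alpha=\frac{\tr\Sigma A}nI,\qquad
 \sum_\alpha E_\alpha AE_\alpha=\frac1n\Sigma A^\top.
\]
Also $\sum_\alpha\|AE_\alpha B\|_F^2\lesssim n^{-1}\|A\|_F^2\|B\|_F^2$ and
$\sum_\alpha|\tr E_\alpha A|^2\lesssim n^{-1}\|A\|_F^2$. The derivatives we
need are
\begin{align*}
 \partial_\alpha G&=-GE_\alpha Y^\top G-GYE_\alpha^\top G,\\
 \partial_\alpha(Y^\top G)&=(I-Y^\top GY)E_\alpha^\top G
 -Y^\top GE_\alpha Y^\top G.
\end{align*}
Let $N(z)\gtrsim1$. Each of $G$, $Y^\top G$ and $I-Y^\top GY$ has operator
norm $O(1/\eta)$ and squared Frobenius norm $O_\prec(nv/\eta)$. Moreover,
$\tr(I-Y^\top GY)=nb_n$.

First take $V_\alpha=\tr(E_\alpha Y^\top G)$. Then
$\|V\|+\|\nabla V\|\prec v/\eta$, and the divergence is
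\[
 n(1-b_n)-nb_n\theta_n+n^{-1}\tr(\Sigma SG^2).
\]
The last term is also $O_\prec(v/\eta)$, so
$1-b_n(1+\theta_n)\prec v/(n\eta)$. Since $b_n=b-ze$ and $b(1+\theta)=1$,
this says
\[
 b(\theta_n-\theta)=ze(1+\theta_n)+O_\prec(v/(n\eta)).
\]
Integrating $|\theta_n'|\lesssim\Im m_n/\eta\prec1/\eta$ along a vertical
line gives $\theta_n\prec1$. Hence $\theta_n-\theta\prec1/(n\eta)\lesssim v$.
Substituting this back and using $z/b^2=\delta(z)+O(v)$ completes the proof
of \eqref{eq:apriori}.

\paragraph{Overlaps.}
Next take $V_\alpha=G_1E_\alpha Y^\top G_2$, where $G_l=G(\zeta_l)$ and
$\zeta_l\in\{z,\bar z\}$. Then $\|V\|^2+\|\nabla V\|^2\prec n(v/\eta)^3$, and
the divergence is
\[
 \cD=\{1+\theta_n(\zeta_1)\}G_1SG_2-b_n(\zeta_2)G_1\Sigma G_2
 +n^{-1}G_1\Sigma(G_1+G_2)SG_2.
\]
Thus $\|\cD\|_F^2\prec n(v/\eta)^3$, simultaneously in $z$. At
$\zeta_1=\zeta_2=z_i$ we have $n\eta v=1$, so $\eta^2\|\cD\|_F\prec v_i$. The
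entry $u_i^\top\cD u_i$ then gives $(1+\theta_n)\lambda_i-b_no_i\prec v_i$.
Since $\theta_n-\theta$ and $b_n-b$ are $O_\prec(v_i)$,
\[
 o_i=\lambda_i/b^2+O_\prec(v_i)=\delta(\lambda_i)+O_\prec(v_i).
\]
The last equality uses $|w_i-w(\lambda_i)|\le4v_i$, from
Lemma~\ref{lem:lip}(i). This proves the lemma. \qed

Finally, the scalar field $\tr(\Sigma V_\alpha)$ and its gradient have norms
$O(\eta^{-3})$, so $\tr(\Sigma\cD)\prec\eta^{-3}$. Take $\eta=n^{-1/3}$. Then
$\theta_n-\theta$ and $b_n-b$ are $O_\prec(\eta^2)$, and the two normalized
traces below are $O(\eta^{-2})$. We obtain the estimate used for
Theorem~\ref{thm:loss}:
\begin{equation}\label{eq:two}
 b(\zeta_1)b(\zeta_2)\,n^{-1}\tr(\Sigma G_1\Sigma G_2)
 =n^{-1}\tr(\Sigma G_1SG_2)+O_\prec(1).
\end{equation}

\end{document}
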